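\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\title{\bf Infinitely many von K\'arm\'an swirling flows over a rotating disc,
only one of them co-rotating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the steady flow of a viscous fluid over an infinite rotating disc. Von K\'arm\'an's
ansatz reduces the Navier--Stokes equations to a boundary value problem on the half line. One
solution is known to exist, and computations made around 1980 led to the conjecture that there are
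infinitely many. We prove this conjecture: for every $n\geq 0$ there is a solution with exactly $n$
cells of reversed axial flow. We also prove that there is exactly one solution in which the fluid
rotates everywhere in the same sense as the disc. Last, the number of solutions remains arbitrarily
large under a small enough suction and a small enough rotation at infinity. The proofs use no
numerical computation.
\end{abstract}

\section{Introduction}\label{s:intro}

The flow driven by an infinite disc, rotating in a fluid that does not rotate far away, is described
by the von K\'arm\'an equations
\begin{equation}\label{vk}
f'''+ff''+\tfrac12\left(g^2-f'^2\right)=0,\qquad g''+fg'-f'g=0,\qquad z>0,
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
f(0)=f'(0)=0,\quad g(0)=1,\qquad f'(+\infty)=g(+\infty)=0.
\end{equation}
We are interested in the number of solutions of this problem. We show that it has infinitely many,
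and that exactly one of them satisfies $g\geq 0$.

\medskip

The problem goes back to von K\'arm\'an \cite{Kar-21}. Consider the steady incompressible
Navier--Stokes equations in the half space $z>0$, with unit viscosity. In cylindrical coordinates
$(\rho,\varphi,z)$, look for a velocity field of the form
\[
(v_\rho,v_\varphi,v_z)=\left(\tfrac12\rho f'(z),\ \tfrac12\rho\, g(z),\ -f(z)\right),
\]
with a pressure depending on $z$ only. This field is divergence free, the radial and azimuthal
momentum equations are exactly \eqref{vk}, and the axial one gives the pressure. The conditions at
$z=0$ say that the fluid sticks to the disc, whose angular velocity has been normalized. Thus every
solution of \eqref{vk}--\eqref{bc} is an exact solution of the Navier--Stokes equations. Allowing
the fluid to rotate at infinity, as Batchelor did \cite{Bat-51}, and the disc to be porous, one
obtains the more general problem
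\begin{equation}\label{vk-general}
\begin{cases}
f'''+ff''+\tfrac12\left(g^2-f'^2\right)=\tfrac12 s^2,\qquad g''+fg'-f'g=0,\qquad z>0,
\vspace{4pt}\\
f(0)=a,\quad f'(0)=0,\quad g(0)=1,\qquad f'(+\infty)=0,\quad g(+\infty)=s.
\end{cases}
\end{equation}
Here $a$ measures the suction and $s$ is the ratio of the two angular velocities.

\medskip

The classical solution of \eqref{vk}--\eqref{bc} was computed by Cochran \cite{Coc-34}, with the
help of an expansion in exponentials at infinity. In this solution the fluid comes down towards the
disc, is thrown outwards, and turns everywhere in the sense of the disc. Its existence was proved by
McLeod \cite{McL-69}. For the behavior of solutions at infinity we refer to \cite{McL-69-bis}, and
for existence when $s>0$ to \cite{McL-71}, \cite{Har-72}.

\medskip

Uniqueness turned out to be more delicate. Following the classical solution numerically as $s$
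varies, Zandbergen and Dijkstra \cite{Zan-Dij-77} found that the branch turns back and provides a
second solution at $s=0$. Further solutions were computed by Dijkstra and Zandbergen
\cite{Dij-Zan-78} and by Lentini and Keller \cite{Len-Kel-80}, and these works suggested that the
sequence never ends. Each new solution has one more large cell in which the fluid moves away from
the disc. Dijkstra \cite{Dij-80} described these cells, and the viscous layers between them, by
formal matched asymptotics; see also the survey \cite{Zan-Dij-87}. On the rigorous side, Kreiss and
Parter \cite{Kre-Par-83} constructed solutions with several cells for the flow between {\it two}
discs, when the Reynolds number is large. Problem \eqref{vk}--\eqref{bc} contains no such
parameter. To our knowledge, neither the existence of a second solution of \eqref{vk}--\eqref{bc}
nor the uniqueness of the classical one has been proved.

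\medskip

In this work we answer both questions. The approach is borrowed from the study by Alfaro, Herda and
Natale \cite{Alf-Her-Nat-25} of the travelling waves of a degenerate Fisher-KPP equation. These
authors take the monotone profile $u$ as the independent variable and $h=(u')^2\circ u^{-1}$ as the
unknown. The far field then becomes a singular initial point, from which a one-parameter family of
solutions starts. They sort this family by shooting and by comparison with explicit curves, and find
one smooth wave together with infinitely many saturated ones. We apply the same change of variables
to the axial velocity (in boundary layer theory it goes back to von Mises \cite{Mis-27}). It turns
\eqref{vk} into a singular first order system which preserves an order, and this gives uniqueness.
The explicit curves are here the straight lines of the new phase plane, which correspond to
parabolic profiles. The direction in which they are crossed is what allows us to count the cells.

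\section{Main results}\label{s:results}

By a solution we mean a classical, hence smooth, solution on $[0,+\infty)$.

\begin{defi}[Cells, co-rotating solutions]\label{defi:cell}
Let $(f,g)$ be a solution of \eqref{vk}--\eqref{bc}.
\begin{enumerate}[(i)]
\item A {\bf cell} is a connected component of $\{z>0: f(z)<0\}$, that is a maximal layer in which
the fluid moves away from the disc.
\item The solution is said to be {\bf co-rotating} if $g\geq 0$ on $[0,+\infty)$.
\end{enumerate}
\end{defi}

The main result of the paper reads as follows.

\begin{theo}[Swirling flows]\label{th:main}
The following hold.
\begin{enumerate}[(i)]
\item Problem \eqref{vk}--\eqref{bc} has exactly one co-rotating solution, and this is also its only
solution without cell. It satisfies $f'>0$, $g>0$ and $g'<0$ on $(0,+\infty)$.
\item For every integer $n\geq 0$, problem \eqref{vk}--\eqref{bc} has a solution $(f_n,g_n)$ with
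exactly $n$ cells. More precisely,
\begin{enumerate}[(a)]
\item $f_n''(0)>0$, and each of $f_n$ and $f_n'$ has exactly $2n$ zeros in $(0,+\infty)$, all simple;
\item $g_n$ changes sign in each of the $n$ intervals where $f_n'<0$;
\item there is $k_n>0$ such that
\[
|f_n(z)-k_n|+|f_n'(z)|+|g_n(z)|=O(e^{-k_nz}),\quad\text{ as } z\to+\infty.
\]
\end{enumerate}
\item For every integer $m\geq 1$ there is $\ep>0$ such that problem \eqref{vk-general} has at least
$m$ solutions whenever $|a|<\ep$ and $|s|<\ep$.
\end{enumerate}
\end{theo}

The existence part of $(i)$, that is the case $n=0$ of $(ii)$, is due to McLeod \cite{McL-69}; we
obtain it again along the way. The uniqueness part assumes no rate of decay at infinity, and does
not assume that $f$ is bounded. It shows that the usual physical selection criterion, namely the
absence of counter-rotating fluid, does single out one flow.

Item $(ii)$ proves the conjecture arising from \cite{Dij-Zan-78}, \cite{Len-Kel-80}. Item $(iii)$
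agrees with the computed picture, in which the branch of solutions oscillates around $s=0$.

We do not prove that the solution with $n$ cells is unique when $n\geq1$. The comparison argument
behind $(i)$ needs $f$ to be monotone, and does not survive the passage through a cell. Nor do we
prove that $g_n$ changes sign {\it exactly} $n$ times.

\medskip

The proof of Theorem \ref{th:main} occupies Section \ref{s:flows}. In subsection \ref{ss:Cauchy} we
construct the one-parameter family of trajectories issued from the far field. The first order system
is derived in subsection \ref{ss:first-order}, where it yields uniqueness. In subsection
\ref{ss:end} we study how trajectories and cells end, and in subsection \ref{ss:count} we shoot on
the number of cells. We return to the flow in subsection \ref{ss:back}.

\section{Swirling flow solutions}\label{s:flows}

With $H=f$, $U=f'$, $G=g$ and $\sigma=s$, the equations in \eqref{vk-general} take the complex form
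\begin{equation}\label{sys}
W''+HW'=\tfrac12\left(W^2+\sigma^2\right),\qquad H'=\re W,\qquad W=U+iG.
\end{equation}
This system is invariant under $G\mapsto -G$. It is also invariant under
\begin{equation}\label{scaling}
(H(x),W(x),\sigma)\mapsto\left(kH(x_0+kx),\,k^2W(x_0+kx),\,k^2\sigma\right),
\qquad x_0\in\RR,\ k\in\RR\setminus\{0\}.
\end{equation}
Negative values of $k$ are allowed, and we will use them to travel from the far field towards the
disc. {\it Except in Lemma \ref{lem:family} and in the proof of Theorem \ref{th:main} $(iii)$, we take
$\sigma=0$.} Then \eqref{sys} reads
\begin{equation}\label{sys-real}
H'=U,\qquad U''+HU'=\tfrac12\left(U^2-G^2\right),\qquad G''+HG'=UG.
\end{equation}
Since the last equation is linear in $G$, either $G\equiv0$ or all the zeros of $G$ are simple. To a
solution of \eqref{sys-real} we attach the functions
\[
\Phi\coloneqq|W'|^2,\quad Q\coloneqq\tfrac12U^2-HU',\quad J\coloneqq UG'-GU',\quad
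M\coloneqq U'+HU,\quad P\coloneqq G'+HG.
\]

\begin{lem}[Identities]\label{lem:identities}
Every solution of \eqref{sys-real} satisfies
\begin{gather}
\Phi''+H\Phi'=2|W''|^2,\label{id-Phi}\\
Q'+HQ=\tfrac12HG^2,\qquad U''=Q-\tfrac12G^2,\label{id-Q}\\
\big(\sqrt{|H|}\big)''=-\tfrac12|H|^{-3/2}Q\quad\text{ where } H\neq0,\label{id-root}\\
J'+HJ=\tfrac12G|W|^2,\label{id-J}\\
M'=\tfrac32U^2-\tfrac12G^2,\qquad P'=2UG.\label{id-MP}
\end{gather}
\end{lem}

\begin{proof}
Differentiating \eqref{sys} gives $W'''+HW''=iGW'$, whence \eqref{id-Phi}. The second identity in
\eqref{id-Q} is the equation for $U$, and the first follows from it because $Q'=-HU''$. The others
are obtained by differentiating and using \eqref{sys-real}.
\end{proof}

Identity \eqref{id-Phi} is a classical tool for these equations, due to McLeod; see for instance
\cite{McL-Par-74}. The first identity in \eqref{id-Q} is a rewriting of the equally classical
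$H''''+HH'''+GG'=0$.

We first collect what can be said in advance about the solutions in Theorem \ref{th:main} $(i)$.

\begin{lem}[A priori facts]\label{lem:a-priori}
Let $(f,g)$ solve \eqref{vk}--\eqref{bc}, and assume that $f\geq0$ or that $g\geq0$. Then
\begin{enumerate}[(i)]
\item $f'>0$, $g>0$ and $g'<0$ on $(0,+\infty)$.
\item $f$ has a finite limit $k>0$ at $+\infty$. Moreover $W=f'+ig$ is $O(e^{-kz})$, and
$e^{kz}W'(z)$ has a finite limit as $z\to+\infty$.
\item $f'/g$ is increasing.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma \ref{lem:identities} with $(H,G)=(f,g)$, and set $E(z)\coloneqq\exp\int_0^zf$.

Assume first that $f\geq0$. Since $f'''(0)=-\frac12$, $f$ is positive on some maximal interval
$(0,b)$. As $Q(0)=0$ and $(QE)'=\frac12fg^2E$, we have $Q>0$ on $(0,b)$, and also at $b$ if $b$ is
finite. But a finite $b$ would give $f(b)=f'(b)=0$ and so $Q(b)=0$. Hence $b=+\infty$. By
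\eqref{id-root}, $\sqrt f$ is strictly concave and positive on $(0,+\infty)$, and therefore $f'>0$.

Assume next that $g\geq0$, so that $g>0$. By \eqref{id-J}, $JE$ is increasing. Hence
$(f'/g)'=-J/g^2$ changes sign at most once, from positive to negative. Since $f'(0)=0$, either
$f'>0$ on $(0,+\infty)$, or there is $z_0\geq0$ such that $f'>0$ on $(0,z_0)$ and $f'<0$ on
$(z_0,+\infty)$. In the second case the previous paragraph shows that $f$ takes negative values.
Thus $f<0$ and $f'<0$ on some $[z_1,+\infty)$, and we may choose $z_1$ with $g'(z_1)<0$ because
$g\to0$. Then $g''=-fg'+f'g<0$ as long as $g'<0$, so that $g$ is concave and decreasing on
$[z_1,+\infty)$. This contradicts $g>0$.

In both cases $f'>0$ on $(0,+\infty)$, and so $(gg'E)'=(g'^2+f'g^2)E\geq0$. If $gg'\geq0$ at some
point, then $g^2$ is nondecreasing from there on and tends to $0$, which forces $g\equiv0$. Hence
$gg'<0$ everywhere, and $(i)$ is proved.

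Since $f\geq f(1)>0$ on $[1,+\infty)$, we have $\int_z^{+\infty}E^{-1}\leq C/E(z)$. The function
$g'E$ is negative and increasing, hence bounded, so that $g\leq C/E$. Then
$(f''E)'\geq-\frac12g^2E\geq -C/E$ gives $f''\geq-C/E$, and
$f'(z)=-\int_z^{+\infty}f''\leq C/E(z)$. Consequently $f$ converges exponentially fast to some $k>0$,
and $e^{-kz}E(z)$ has a positive limit. Last, $(W'E)'=\frac12W^2E$ is integrable, which completes
$(ii)$. In particular the increasing function $JE$ tends to $0$. Thus $J<0$, which gives $(iii)$.
\end{proof}

\subsection{A Cauchy problem at infinity}\label{ss:Cauchy}

After the transformation \eqref{scaling} with a negative factor, the far field lies at $x=-\infty$
and the limit of $H$ there can be taken equal to $-1$. The next lemma constructs the unstable
manifold of the corresponding equilibrium.

\begin{lem}[Leaving the far field]\label{lem:family}
There are $\sigma_0>0$ and $x_*<0$ such that, for $w\in\CC$ with $|w|<2$ and $|\sigma|\leq\sigma_0$,
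system \eqref{sys} has a solution on $(-\infty,x_*]$ with $(H,W)\to(-1,i\sigma)$ as $x\to-\infty$ and
with the following properties.
\begin{enumerate}[(i)]
\item Its Cauchy data at $x_*$ are continuous in $(w,\sigma)$ and real analytic in $w$.
\item If $\sigma=0$ then, as $x\to-\infty$ and uniformly in $w$,
\begin{equation}\label{asymptotics}
H=-1+e^x\re w+O(e^{2x}),\qquad W^{(j)}=we^x+O(e^{2x})\quad(j=0,1,2).
\end{equation}
\item If $\sigma=0$, it is the only solution such that $H\to-1$, $W=O(e^x)$ and $e^{-x}W'\to w$ as
$x\to-\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $W=i\sigma+V$ and $H=-1+\int_{-\infty}^x\re V$. The system becomes
\[
V''-V'-i\sigma V=R[V]\coloneqq\tfrac12V^2-V'\int_{-\infty}^x\re V.
\]
If $\sigma_0$ is small, the roots of $\mu^2-\mu-i\sigma=0$ satisfy $|\mu_+-1|\leq\frac18$ and
$|\mu_-|\leq\frac18$. We solve
\begin{equation}\label{fixed-point}
V(x)=we^{\mu_+x}+\int_{-\infty}^x\frac{e^{\mu_+(x-y)}-e^{\mu_-(x-y)}}{\mu_+-\mu_-}\,R[V](y)\,dy
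\end{equation}
in the space of $C^1$ functions on $(-\infty,x_*]$ with finite norm
$\|V\|=\sup e^{-3x/4}(|V|+|V'|)$. The first term has norm at most $Ce^{x_*/8}$. The second comes
from a real bilinear map of norm at most $Ce^{3x_*/4}$. Hence, for all sufficiently negative $x_*$,
the right hand side is a uniform contraction of the unit ball. It is continuous in $\sigma$ and
polynomial in $(w,V)$ over $\RR$, which gives $(i)$.

Let $\sigma=0$, so that $\mu_+=1$ and $\mu_-=0$. From $R[V]=O(e^{3x/2})$ we get $|V|+|V'|=O(e^x)$,
then $R[V]=O(e^{2x})$, and \eqref{asymptotics} follows. Any solution as in $(iii)$ satisfies
\eqref{fixed-point}, and lies in the unit ball once $x_*$ has been decreased enough. This proves
$(iii)$.
\end{proof}

For $\vt\in[0,\pi]$, we call {\it trajectory of angle $\vt$} the solution with $\sigma=0$ and
$w=e^{i\vt}$, extended to its maximal interval of existence $(-\infty,X)$, where $X\leq+\infty$. It
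depends continuously on $\vt$, together with its derivatives, on compact subsets of $(-\infty,X)$.
By $(iii)$, $G\equiv0$ when $\vt=0$ or $\vt=\pi$.

\subsection{Reduction to a first order system}\label{ss:first-order}

Let $(f,g)$ and $k$ be as in Lemma \ref{lem:a-priori}, and set
\[
H(x)=-\frac1k f\Big(\frac{x_0-x}k\Big),\qquad
W(x)=\frac1{k^2}(f'+ig)\Big(\frac{x_0-x}k\Big),\qquad x\leq x_0.
\]
Then $H\to-1$, $W=O(e^x)$, and $e^{-x}W'$ has a limit $w$ as $x\to-\infty$. By Lemma
\ref{lem:family} $(iii)$, $w=0$ would give $W\equiv0$. We can thus choose $x_0$ so that $w=e^{i\vt}$.
Since $G>0$, we have $\vt\in(0,\pi)$. By Lemma \ref{lem:a-priori} $(iii)$,
$\cot\vt=\lim_{z\to+\infty} f'/g>0$. Hence $(H,W)$ is part of a trajectory of angle
$\vt\in(0,\frac\pi2)$. This angle determines $(f,g)$, since $x_0$ is the first zero of $H$ and
$k^2G(x_0)=1$.

The function $r=1+H$ is an increasing diffeomorphism from $(-\infty,x_0)$ onto $(0,1)$. Following
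\cite{Alf-Her-Nat-25}, we take it as the independent variable and define
\[
h\coloneqq(H')^2\circ(1+H)^{-1}.
\]
We regard $M$, $G$ and $P$ as functions of $r$ as well. Since $\frac{dh}{dr}=2U'$, the definitions of
$M$, $P$ and \eqref{id-MP} lead to the singular system
\begin{equation}\label{first-order}
\begin{cases}
\displaystyle\frac{dh}{dr}=2M+2(1-r)\sqrt h,\qquad
&\displaystyle\frac{dM}{dr}=\frac32\sqrt h-\frac{G^2}{2\sqrt h},\vspace{6pt}\\
\displaystyle\frac{dG}{dr}=\frac{P+(1-r)G}{\sqrt h},\qquad
&\displaystyle\frac{dP}{dr}=2G,
\end{cases}
\qquad 0<r<1.
\end{equation}
All four unknowns vanish at $r=0$, and $h$, $G$, $P$ are positive on $(0,1)$. The condition $f'(0)=0$
becomes $h(1)=0$.

\begin{lem}[At most one monotone flow]\label{lem:unique}
Problem \eqref{vk}--\eqref{bc} has at most one solution such that $f\geq0$ or $g\geq0$.
\end{lem}

\begin{proof}
Let $\tau\coloneqq\tan\vt>0$. By \eqref{asymptotics}, $\sqrt h=r+O(r^2)$ and $G=\tau r+O(r^2)$ as
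$r\to0$. Integrating the equations for $P$ and $M$, and then
$\frac{d\sqrt h}{dr}=1-r+M/\sqrt h$, we get
\[
P=\tau r^2+O(r^3),\qquad M=\frac{3-\tau^2}4r^2+O(r^3),\qquad
\sqrt h=r-\frac{1+\tau^2}8r^2+O(r^3).
\]
Assume that there are two solutions. Their angles are different, say $\tau_1<\tau_2$. By the above
expansions, the four differences
\[
h_1-h_2,\qquad M_1-M_2,\qquad G_2-G_1,\qquad P_2-P_1
\]
are positive for small $r>0$. As long as they are all positive, \eqref{first-order} shows that each
of them has a positive derivative. They are therefore positive and increasing on the whole of
$(0,1)$. This contradicts $h_1(1)=h_2(1)=0$.
\end{proof}

\subsection{How trajectories and cells end}\label{ss:end}

We now follow all the trajectories, including those along which $H$ is not monotone. The disc must
be placed at a point where $H=H'=0$, which we call a {\it double zero}. In accordance with
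Definition \ref{defi:cell}, a {\it cell} of a trajectory is a connected component of $\{H>0\}$.

On each interval of monotonicity, we may still regard $h=(H')^2$ as a function of $H$. The straight
lines $h=2\kappa H$ correspond to the parabolas $H=\frac\kappa2(x-x_0)^2$, which solve
\eqref{sys-real} with $G\equiv0$. Since $\frac{d}{dH}(h/H)=-2Q/H^2$, the sign of $Q$ tells in which
direction these lines are crossed. We say that a trajectory is {\it trapped} at a point if $H<0$ and
$Q<0$ there.

\begin{lem}[Zeros and trapping]\label{lem:zeros}
Every trajectory has the following properties.
\begin{enumerate}[(i)]
\item $\Phi'>0$ on $(-\infty,X)$.
\item At a double zero, $H''<0$ and $G\neq0$.
\item If it is trapped at some point, it is trapped at all later points. It is trapped to the right
of any double zero.
\item If $H$ is bounded and monotone near $X$, then $X=+\infty$.
\item On a cell, $Q>0$ and $\sqrt H$ is strictly concave. The left endpoint of a cell is a simple zero
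of $H$. The right endpoint is a simple zero of $H$ or is $+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{asymptotics}, $\Phi'>0$ near $-\infty$, and \eqref{id-Phi} gives $(i)$. At a double zero,
$U''=-\frac12G^2$ and $G''=0$, so that $0<\Phi'=-U'G^2$. This is $(ii)$.

By \eqref{id-Q}, $Q\exp\int H$ is nonincreasing as long as $H\leq0$. On the other hand
$Q=\frac12U^2\geq0$ at any zero of $H$. Hence a trapped trajectory remains trapped. At a double zero
we have $Q=0$, while $H<0$ and $G\neq0$ just to its right. There $Q<0$, and $(iii)$ is proved.

Assume that $X<+\infty$ in $(iv)$. Then $U$ is integrable near $X$. The linear equation for $G$ has
integrable coefficients, so $G$ and $G'$ are bounded. By \eqref{id-Q}, so are $Q$ and $U''$. Thus
$(H,W,W')$ is bounded near $X$, which contradicts maximality.

Last, $H<0$ near $-\infty$ and, by $(ii)$, a double zero is not an endpoint of a cell. Hence $Q>0$ at
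the left endpoint of a cell. By \eqref{id-Q}, $Q>0$ on the cell, and \eqref{id-root} gives the
concavity. If the cell extends up to $X$, this concavity and $(iv)$ imply $X=+\infty$.
\end{proof}

Being trapped at a given point is an open condition on $\vt$. The next lemma therefore prevents new
cells from coming in from $X$ when $H$ ends up negative.

\begin{lem}[Negative ends]\label{lem:negative}
If $H<0$ on some $[x_1,X)$, then the trajectory is trapped at some point.
\end{lem}

\begin{proof}
Otherwise $Q\geq0$ on $[x_1,X)$, so that $\sqrt{-H}$ is concave there. By Lemma \ref{lem:zeros}
$(iv)$, $X=+\infty$. Being positive and concave on a half line, $\sqrt{-H}$ is nondecreasing and has
a bounded derivative. Hence, for $x\geq x_1$ and some positive constants $c$ and $C$,
\[
c\leq -H\leq C(1+x^2),\qquad U\leq0,\qquad U^2\leq C|H|.
\]
From $Q\geq0$ we get $U'\geq-U^2/(2|H|)\geq-C$. Together with $U\leq0$, this gives
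$\int_{x_1}^x|U'|=O(x)$ as $x\to+\infty$. It also gives $M\geq-C$, so that
$\int_{x_1}^xG^2=O(x^3)$ by \eqref{id-MP}. Using \eqref{id-MP} again and the Cauchy--Schwarz
inequality, we find $P=O(x^3)$ and then
\[
\int_{x_1}^x|G'|\leq\int_{x_1}^x\left(|P|+|HG|\right)=O(x^4).
\]
Therefore $\int_{x_1}^x\sqrt\Phi=O(x^4)$. But \eqref{id-Phi} and Lemma \ref{lem:zeros} $(i)$ give
$\Phi''\geq c\,\Phi'>0$, so that $\Phi$ grows exponentially. This is a contradiction.
\end{proof}

We turn to the right end of a long cell. The formal analysis of \cite{Dij-80} indicates that $H$ is
close to a parabola there. We prove this by compactness, from the following rigidity statement.

\begin{lem}[Cells of infinite length to the left]\label{lem:rigidity}
Let $(H,W)$ solve \eqref{sys-real} on $(-\infty,0]$. Assume that $H\geq0$, $Q\geq0$, $\sqrt H$ is
concave, $H(0)=0$ and $|W'|\leq|W'(0)|=1$. Then $H(x)=\frac12x^2$ and $G\equiv0$.
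\end{lem}

\begin{proof}
If $H\equiv0$, then \eqref{sys-real} gives $W\equiv0$, which is excluded. Hence the nonnegative
concave function $\sqrt H$ is nonincreasing, and positive on $(-\infty,0)$. In particular $U\leq0$.
On $(-\infty,-1]$ we have $H\geq H(-1)>0$ and $(\sqrt H)'$ is bounded. By \eqref{id-root},
$QH^{-3/2}$ is integrable there. Next, \eqref{id-Q}, $U\leq0$ and $Q\geq0$ give
\[
\big(QH^{-5/2}\big)'\geq Q'H^{-5/2}=\tfrac12G^2H^{-3/2}-QH^{-3/2}.
\]
Integrating over $(x,-1)$ and using $Q(x)\geq0$, we see that $G^2H^{-3/2}$ is integrable on
$(-\infty,-1]$. Hence
\begin{equation}\label{L2}
G/H\in L^2(-\infty,-1).
\end{equation}

Consider now
\[
F\coloneqq\frac{P^2+2G'^2}{H^4}=\Big(\frac GH+\frac{G'}{H^2}\Big)^2+2\Big(\frac{G'}{H^2}\Big)^2.
\]
Using $P'=2UG$, $G''=UG-HG'$ and $HG=P-G'$, we compute
\begin{equation}\label{F-prime}
F'=-4H^{-5}\left(H^2+3U\right)G'^2.
\end{equation}
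We claim that $H^2+3U>0$ near $-\infty$ and that $\liminf_{x\to-\infty}F=0$. There are two cases.

If $H(-\infty)=+\infty$, the first claim follows from $|U|\leq C\sqrt H$. The second follows from
\eqref{L2} and $|G'|\leq1$.

If $H(-\infty)<+\infty$, then $(\sqrt H)'\to0$, so $U\to0$, which gives the first claim. By
\eqref{L2}, $G\in L^2(-\infty,-1)$, and $G\to0$ because $G'$ is bounded. Then $G''=UG-HG'$ is bounded,
so that $G'\to0$ and $F\to0$.

By \eqref{F-prime} and the claims, the nonnegative function $F$ vanishes near $-\infty$. Hence
$G\equiv0$. Then \eqref{id-Q} gives $U''=Q=Q(0)\exp\int_x^0H$. Since $U'$ is bounded, we must have
$Q(0)=0$, that is $U(0)=0$, and $U'$ is constant. As $|U'(0)|=1$ and $H\geq0$, we conclude that
$H=\frac12x^2$.
\end{proof}

We define the {\it size} of a cell $(\alpha,\beta)$ as
$(\beta-\alpha)\,\Phi(\alpha)^{1/6}\in(0,+\infty]$. It is invariant under \eqref{scaling} with $k>0$.

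\begin{lem}[A long cell is followed by a long cell]\label{lem:long}
For every $L>0$ there is $L'>0$ such that, on any trajectory, a bounded cell of size at least $L'$ is
followed by a cell of size at least $L$.
\end{lem}

\begin{proof}
Otherwise there are trajectories $(H_j,W_j)$ with bounded cells $(\alpha_j,\beta_j)$, whose sizes tend
to $+\infty$, and which are not followed by a cell of size at least $L$. Using \eqref{scaling} with
$k>0$, we may assume that $\beta_j=0$ and $\Phi_j(0)=1$. By Lemma \ref{lem:zeros} $(i)$,
$|W_j'|\leq1$ on $(-\infty,0]$. In particular $\Phi_j(\alpha_j)\leq1$, so that $\alpha_j\to-\infty$.

Let $w_j\coloneqq W_j(0)$. On $[-1,0]$ we have $|W_j-w_j|\leq1$ and $|H_j|\leq|w_j|+1$. Integrating
\eqref{sys} over this interval, we get
\[
|w_j|^2-2|w_j|-1\leq\Big|\int_{-1}^0W_j^2\Big|\leq4+2(|w_j|+1).
\]
Hence $(w_j)$ is bounded, and $(H_j,W_j,W_j')$ is bounded on compact subsets of $(-\infty,0]$. Along
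a subsequence, it converges locally uniformly there to a solution which satisfies the assumptions of
Lemma \ref{lem:rigidity}, by Lemma \ref{lem:zeros} $(v)$.

The limit is thus the parabola, which is a solution on the whole of $\RR$. By continuous dependence
on the data at $x=0$, for large $j$ the function $H_j$ is defined on $[0,L+1]$, and
$H_j\to\frac12x^2$ in $C^2([0,L+1])$. For large $j$, it is therefore strictly convex on this interval,
with $H_j(0)=0$, $H_j'(0)<0$ and $H_j(1)>0$. It follows that the next cell starts at some
$\alpha_j'\in(0,1)$ and contains $[1,L+1]$. Since $\Phi_j(\alpha_j')\geq1$, its size is at least $L$.
This is a contradiction.
\end{proof}

\subsection{Shooting on the number of cells}\label{ss:count}

For $\vt\in[0,\pi]$, let $N(\vt)$ be the number of cells of the trajectory of angle $\vt$, provided
these are finitely many and all bounded. Otherwise we set $N(\vt)=+\infty$. In particular, an
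unbounded cell counts as infinitely many.

\begin{lem}[Variations of $N$]\label{lem:N}
The following hold.
\begin{enumerate}[(i)]
\item $N(0)=+\infty$, and $N=0$ in a neighborhood of $\pi$.
\item For every integer $n$, the set $\{N\geq n\}$ is open in $[0,\pi]$.
\item Let $N(\bar\vt)<+\infty$. If the trajectory of angle $\bar\vt$ has no double zero, then $N$ is
constant near $\bar\vt$. Otherwise it has exactly one double zero $\bar x$, located after all its
cells. For $\vt$ near $\bar\vt$, $H$ then has a unique local maximum near $\bar x$, whose value we
denote by $A(\vt)$, and
\[
N(\vt)=\begin{cases}N(\bar\vt)+1&\text{ if } A(\vt)>0,\\ N(\bar\vt)&\text{ if } A(\vt)\leq0.\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ If $\vt=0$, then $G\equiv0$. By \eqref{id-Q}, $U''=Q$ solves $Q'=-HQ$, and it is positive by
\eqref{asymptotics}. Hence $H$ is increasing and convex. By Lemma \ref{lem:zeros} $(iv)$ it cannot
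remain negative, and by Lemma \ref{lem:zeros} $(v)$ it has an unbounded cell. If $\vt>\frac\pi2$, then
$Q=e^x\cos\vt+O(e^{2x})$ is negative near $-\infty$. The trajectory is trapped from the start and
$N(\vt)=0$.

$(ii)$ Let $N(\bar\vt)\geq n$. If the corresponding trajectory has at least $n$ cells, then $H$ is
positive at $n$ points separated by points where it is negative. This persists for $\vt$ near
$\bar\vt$.

Otherwise it has an unbounded cell $(\alpha,+\infty)$. Fix $\alpha'<\alpha$ with $H(\alpha')<0$. Given
$R>1$, for $\vt$ close enough to $\bar\vt$ there is a cell which starts in $(\alpha',\alpha+1)$ and
contains $[\alpha+1,\alpha+R]$. Its size is at least $(R-1)\Phi(\alpha')^{1/6}$, and $\Phi(\alpha')$
stays bounded away from $0$ as $\vt\to\bar\vt$. Hence this size is as large as we wish. Applying Lemma
\ref{lem:long} at most $n$ times, we meet either an unbounded cell or $n$ successive cells. In both
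cases $N(\vt)\geq n$.

$(iii)$ The simple zeros of $H$ are the endpoints of the $N(\bar\vt)$ cells. By Lemma
\ref{lem:zeros} $(iii)$, there is no zero after a double zero. Hence $H$ has finitely many zeros and
is negative near $X$. By Lemma \ref{lem:negative}, the trajectory is trapped at some point $x_2$, and
so are the trajectories of nearby angles. These have no zero after $x_2$. By \eqref{asymptotics},
they have no zero before some $x_1$ independent of $\vt$. On $[x_1,x_2]$, $H$ depends continuously on
$\vt$ in the $C^2$ norm. Thus the simple zeros persist, and new zeros can only appear near a double
zero $\bar x$. Since $H''<0$ near $\bar x$, exactly one cell appears there if $A(\vt)>0$, and none
otherwise.
\end{proof}

\begin{lem}[Infinitely many double zeros]\label{lem:double}
For every integer $n\geq0$ there is $\vt_n\in(0,\pi)$ such that the trajectory of angle $\vt_n$ has
exactly $n$ cells, followed by a double zero $x_n$. Moreover, there are $\vt^-<\vt_n<\vt^+$,
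arbitrarily close to $\vt_n$, such that $A(\vt^-)>0>A(\vt^+)$.
\end{lem}

\begin{proof}
Define
\[
\vt_n\coloneqq\sup\{\vt\in[0,\pi]: N(\vt)\geq n+1\}.
\]
By Lemma \ref{lem:N} $(i)$ and $(ii)$, we have $0<\vt_n<\pi$ and $N\leq n$ on $[\vt_n,\pi]$. On the
other hand, there are angles arbitrarily close to $\vt_n$ for which $N\geq n+1$. By Lemma
\ref{lem:N} $(iii)$, the trajectory of angle $\vt_n$ has a double zero, and $N(\vt_n)=n$.
Furthermore, $A$ takes positive values arbitrarily close to $\vt_n$ on the left, and $A\leq0$ on the
right. By Lemma \ref{lem:family} $(i)$ and the implicit function theorem, $A$ is analytic near
$\vt_n$. As it is not identically zero, it is negative just to the right of $\vt_n$.
\end{proof}

\subsection{Back to the flow $(f,g)$}\label{ss:back}

Let $(H,W)$ be the trajectory of angle $\vt_n$. By Lemma \ref{lem:zeros} $(ii)$, $G(x_n)\neq0$, and we
may define
\begin{equation}\label{back}
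k_n\coloneqq|G(x_n)|^{-1/2},\qquad f_n(z)\coloneqq-k_nH(x_n-k_nz),\qquad
g_n(z)\coloneqq\frac{G(x_n-k_nz)}{G(x_n)},\qquad z\geq0.
\end{equation}
By the invariances of \eqref{sys} and by \eqref{asymptotics}, $(f_n,g_n)$ solves
\eqref{vk}--\eqref{bc} and has exactly $n$ cells.

\begin{proof}[Proof of Theorem \ref{th:main}]
$(i)$ The solution $(f_0,g_0)$ has no cell. By Lemma \ref{lem:a-priori} it has the stated signs, and
so it is co-rotating. Both uniqueness statements are contained in Lemma \ref{lem:unique}.

$(ii)$ Item $(c)$ follows from \eqref{asymptotics}. Next, $f_n''(0)=-k_n^3H''(x_n)>0$, and the zeros
of $H$ in $(-\infty,x_n)$ are the $2n$ endpoints of its cells, which are simple.

We claim that $Q>0$ on $(-\infty,x_n)$. Where $H\geq0$, this follows from Lemma \ref{lem:zeros} $(v)$.
Suppose that $H<0$ and $Q\leq0$ at some point. Since the zeros of $G$ are isolated, \eqref{id-Q} shows
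that the trajectory is trapped just after this point, which contradicts $H(x_n)=0$. The claim
follows, and $\sqrt{|H|}$ is strictly concave on each component of $\{H\neq0\}\cap(-\infty,x_n)$.

On the unbounded component, $\sqrt{|H|}$ is therefore strictly decreasing, and $H'\neq0$. On each of
the $2n$ bounded components, $H$ has exactly one critical point, at which $H''=-Q/H\neq0$. This
proves $(a)$, and shows that $\{U<0\}\cap(-\infty,x_n)$ consists of $n$ bounded intervals.

Let $(y_1,y_2)$ be one of them, so that $U(y_1)=U(y_2)=0$ and $U'(y_1)<0<U'(y_2)$. If $G\geq0$ on
$(y_1,y_2)$, then $J(y_1)\geq0\geq J(y_2)$, whereas $J\exp\int H$ is strictly increasing by
\eqref{id-J}. This is impossible, and so is $G\leq0$ by symmetry. This proves $(b)$.

$(iii)$ Fix $n$, and consider the solutions of Lemma \ref{lem:family} with $w=e^{i\vt}$ and
$(\vt,\sigma)$ close to $(\vt_n,0)$. They are defined beyond $x_n$. Since $H''(x_n)<0$, the function
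$H$ has a unique critical point $\xi(\vt,\sigma)$ near $x_n$, which depends continuously on
$(\vt,\sigma)$. Let $A(\vt,\sigma)$ and $B(\vt,\sigma)\neq0$ be the values of $H$ and $G$ at this
point. By Lemma \ref{lem:double}, there is an arbitrarily small rectangle
$[\vt^-,\vt^+]\times[-\delta,\delta]$ around $(\vt_n,0)$ such that
\[
A(\vt^-,\sigma)>0>A(\vt^+,\sigma),\quad\text{ for all } |\sigma|\leq\delta.
\]
If $|a|$ and $|s|$ are small enough, the continuous function $A+a|B|^{1/2}$ has opposite signs on the
sides $\vt=\vt^\pm$, and $\sigma-sB$ has opposite signs on the sides $\sigma=\pm\delta$. By the
Poincar\'e--Miranda theorem, these two functions have a common zero in the rectangle. At this zero,
formula \eqref{back} with $\xi$ in place of $x_n$ defines a pair $(f,g)$ with
\[
f(0)=-A|B|^{-1/2}=a,\qquad f'(0)=0,\qquad g(0)=1,\qquad f'(+\infty)=0,\qquad
g(+\infty)=\sigma/B=s.
\]
By the invariances of \eqref{sys}, it solves \eqref{vk-general}.

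By shrinking the rectangle, we can make $(f''(0),g'(0))$ as close as we wish to
$(f_n''(0),g_n'(0))$. The latter pairs are distinct for distinct $n$, by uniqueness for the initial
value problem. Applying the construction to $n=0,\dots,m-1$ thus gives $m$ distinct solutions.
\end{proof}

\begin{rema}
The proof of Lemma \ref{lem:double} locates one double zero for each $n$, but does not show that
there is only one. Uniqueness among the solutions with $n\geq1$ cells would require the monotonicity
of the height of the $(n+1)$-th maximum of $H$ with respect to $\vt$, at least at its zeros. We leave
this question open.
\end{rema}

\end{document}
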